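\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathcal P}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\HMto}{\check{HM}}
\newcommand{\HMt}{\widetilde{HM}}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Tors}{\mathrm{Tors}}
\renewcommand{\epsilon}{\varepsilon}

\title[Absolute gradings over the integers]{Absolute gradings on ECH and Heegaard Floer homology over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heegaard Floer homology and embedded contact homology are both graded by homotopy classes of oriented 2-plane fields, and Ramos proved that the two graded theories agree over $\Z/2$. We prove that they agree over $\Z$, as modules over $\Z[U]\otimes\Lambda^*(H_1/\Tors)$, in every spin-c structure. The new case is that of a non-torsion spin-c structure, where the grading is cyclic and a relatively graded isomorphism can have nonzero degree.
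\end{abstract}
\maketitle

\section{Introduction}

Fix a closed, connected, oriented three-manifold $Y$. Hutchings' embedded contact homology $ECH(Y)$ and the Heegaard Floer homology $HF^+(-Y)$ of Ozsv\'ath and Szab\'o are both defined over $\Z$, and both are modules over
\[\A(Y)=\Z[U]\otimes\Lambda^*\big(H_1(Y)/\Tors\big),\]
see \cite{hut,OS1}. They have been identified in two ways. Colin, Ghiggini and Honda \cite{cgh} construct an isomorphism $\Phi$ with coefficients in $\Z/2$. Kutluhan, Lee and Taubes \cite{klt1,klt5} construct a relatively graded isomorphism of $\A(Y)$-modules from Heegaard Floer homology to monopole Floer homology, which Taubes \cite{e1,e5} had identified with ECH.

Each of the three theories has an absolute grading by the set $\PP(Y)$ of homotopy classes of oriented 2-plane fields. These gradings are due to Kronheimer--Mrowka \cite{km}, Hutchings \cite{ir} and Huang--Ramos \cite{hr}. Cristofaro-Gardiner \cite{dan} showed that Taubes' isomorphism respects them, and Ramos \cite{ramos} showed that $\Phi$ does.

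So one comparison of $HF^+$ with ECH is absolutely graded, and the other one is integral. In a torsion spin-c structure it is routine to combine them, because the groups have a lowest degree. In a non-torsion spin-c structure the grading is cyclic. There Ramos' theorem only says that the degree of the integral isomorphism is a period of the mod 2 Betti numbers. Nonzero periods occur, and so do module isomorphisms of nonzero degree (Example~\ref{ex:kt}). Our main result is that the integral theories nevertheless agree as absolutely graded modules.

\begin{theorem}\label{mainthm}
There is an isomorphism of $\A(Y)$-modules
\[\Psi:HF^+(-Y;\Z)\longrightarrow ECH(Y;\Z)\]
which takes $HF^+_\rho(-Y;\Z)$ onto $ECH_\rho(Y;\Z)$ for every $\rho\in\PP(Y)$.
\end{theorem}

By the universal coefficient theorem, it follows that $HF^+_\rho(-Y;G)\cong ECH_\rho(Y;G)$ for every abelian group $G$ and every $\rho$. The case $G=\Z/2$ is the one given by \cite{ramos}.

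We will work with monopole Floer homology and treat the hat version at the same time. Theorem~\ref{mainthm} follows from the case $M=-Y$ of the next statement. From now on, coefficients are in $\Z$ unless they are displayed.

\begin{theorem}\label{thm:hm}
Let $\fs$ be a spin-c structure on a closed, connected, oriented three-manifold $M$. There are isomorphisms $\widehat\Psi$ and $\Psi$ preserving the absolute gradings, with $\Psi$ linear over $\A(M)$, such that the following diagram commutes up to sign.
\[
\xymatrix@C=1.6em{
\cdots\ar[r]&\HFh(M,\fs)\ar[r]\ar[d]^{\widehat\Psi}&HF^+(M,\fs)\ar[r]^U\ar[d]^\Psi&HF^+(M,\fs)\ar[r]\ar[d]^\Psi&\cdots\\
\cdots\ar[r]&\HMt(M,\fs)\ar[r]&\HMto(M,\fs)\ar[r]^U&\HMto(M,\fs)\ar[r]&\cdots}
\]
\end{theorem}

The completed minus and infinity versions follow formally, see \S\ref{sec:other}.

When the degree of the Kutluhan--Lee--Taubes isomorphism is not forced to vanish, we define $\Psi$ as a composition
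\[
HF^+(M,\fs)\xrightarrow{\ \Theta_{HF}\ }\epsilon_1\epsilon_2\, HF^+(M',\fs')\xrightarrow{\ \kappa\ }\epsilon_1\epsilon_2\,\HMto(M',\fs')\xrightarrow{\ \Theta_{HM}^{-1}\ }\HMto(M,\fs).
\]
Here $M'$ is a large negative surgery on the binding of an open book of $M\#2(S^1\times S^2)$, the classes $\epsilon_1,\epsilon_2\in H_1(M')$ come from the two new summands, and $\kappa$ is the Kutluhan--Lee--Taubes isomorphism of $M'$. The Floer homology of $(M',\fs')$ consists of four copies of that of $(M,\fs)$ and one extra copy of $\Z$. The extra summand destroys all periods, so $\kappa$ has degree zero. Multiplying by $\epsilon_1\epsilon_2$ then recovers the Floer homology of $M$.

The extra summand comes from the cycle that defines the contact invariant \cite{OSc}. That this invariant can be used to calibrate gradings is observed in the introduction of \cite{ramos}. We use the cycle in a situation where it is null-homologous. Splitting a cobordism map by embedding the cobordism in a simpler one is a familiar method, see for instance \cite{dlvw}.

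We point out what is not proved here. The map $\Psi$ depends on choices, and we do not show that it reduces to $\Phi$ modulo 2, that it matches the contact invariants, or that it commutes with cobordism maps. We also do not decide whether the particular isomorphism built in \cite{klt1,klt5} always has degree zero.

In Section~\ref{sec:abs} we state the results that we use and give a criterion for $\kappa$ to preserve the grading. In Section~\ref{sec:ob} we construct $(M',\fs')$ and compute its Floer homology in both theories, which is the main step. In Section~\ref{sec:main} we define $\Psi$ and prove the two theorems.

\section{The absolute gradings}\label{sec:abs}

\subsection{Plane fields and cobordisms}

For a spin-c structure $\fs$ on $M$, let $d(\fs)\ge0$ be the generator of $\langle c_1(\fs),H_2(M)\rangle\subset\Z$. It is even, and it vanishes exactly when $\fs$ is torsion. The classes in $\PP(M)$ that induce $\fs$ form an affine space $\PP(M,\fs)$ over $\Z/d(\fs)$.

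Let $W$ be a connected, oriented cobordism from $M$ to $M'$. We write $\rho\sim_W\rho'$ if $W$ has an almost complex structure whose complex tangencies along $M$ and $M'$ represent $\rho$ and $\rho'$. This relation does not specify a spin-c structure on $W$, so we will need the following lemma.

\begin{lemma}\label{lem:rel}
Let $\ft$ be a spin-c structure on $W$ whose restrictions $\fs$ and $\fs'$ satisfy $d(\fs)=d(\fs')=d$. Assume that $H_2(W)$ is generated by the image of $H_2(\partial W)$ and a class $\Sigma$ with
\[\Sigma\cdot\Sigma\equiv\langle c_1(\ft),\Sigma\rangle\equiv0\pmod d.\]
If $\rho\in\PP(M,\fs)$ and $\rho'\in\PP(M',\fs')$ satisfy $\rho\sim_W\rho'$, then each of $\rho$ and $\rho'$ determines the other.
\end{lemma}

\begin{proof}
Up to homotopy, an oriented plane field is the same as a spin-c structure with a unit spinor \cite[\S28.1]{km}. Let $\fu$ be any spin-c structure on $W$ restricting to $\fs$ and $\fs'$. After choosing identifications on the boundary, $\rho$ and $\rho'$ give a unit section of the positive spinor bundle over $\partial W$. Changing the identifications changes its relative Euler number by a multiple of $d$, so we obtain $e(\fu;\rho,\rho')\in\Z/d$. Adding $k$ to $\rho$ or to $\rho'$ changes this number by $\pm k$.

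We can write $\fu=\ft\otimes L$, where the line bundle $L$ is trivialized over $\partial W$ and is dual to a class $a\in H_2(W)$. Then
\[e(\fu;\rho,\rho')=e(\ft;\rho,\rho')+\langle c_1(\ft),a\rangle+a\cdot a=e(\ft;\rho,\rho')\in\Z/d\]
by our assumptions. If $\rho\sim_W\rho'$, the left side vanishes when $\fu$ is the canonical spin-c structure of the almost complex structure. So $e(\ft;\rho,\rho')=0$, and this equation determines each of $\rho$ and $\rho'$ from the other.
\end{proof}

\subsection{The grading on Heegaard Floer homology}\label{sec:hf}

We take the integral Heegaard Floer groups with the canonical orientation systems of \cite[\S10.4]{OS2}. The group $\HFh$ is the homology of the kernel of $U$ on $CF^+$, or equivalently of the shifted mapping cone of $U$. We call the resulting long exact sequence the \emph{$U$-sequence}. It is the top row in Theorem~\ref{thm:hm}, and it commutes with the action of $H_1(M)/\Tors$ up to sign. If $\fs$ is not torsion, then $HF^+(M,\fs)$ is a finitely generated abelian group \cite[\S5]{OS2}.

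A spin-c cobordism $(W,\ft)$ induces maps $F_{W,\ft}$, defined up to sign \cite{OS4}. They have the following properties.
\begin{itemize}
\item[(C1)] The maps $F_{W,\ft}$ commute with $U$, and with the $U$-sequences up to sign. If classes $\gamma$ and $\gamma'$ on the two ends agree in $H_1(W)/\Tors$, then $F_{W,\ft}\circ\gamma=\pm\gamma'\circ F_{W,\ft}$ on the plus version, with a sign that does not depend on $\gamma$.
\item[(C2)] If $x$ has grading $\rho$ and $F_{W,\ft}(x)$ has a nonzero component of grading $\rho'$, then $\rho\sim_W\rho'$.
\end{itemize}
Property (C2) is \cite[Theorem 1.1(d)]{hr}, together with the remark following that theorem for the plus version.

\subsection{The grading on monopole Floer homology and ECH}\label{sec:hm}

Let $\HMto(M,\fs)$ be the ``to'' version of monopole Floer homology, with its grading by $\PP(M,\fs)$. Let $\HMt(M,\fs)$ be the homology of the mapping cone of $U$, graded so that $\HMt\to\HMto$ has degree zero. We again denote the cobordism maps by $F_{W,\ft}$. At the chain level they commute with $U$ up to homotopy, and we fix such homotopies to get maps on $\HMt$. Properties (C1) and (C2) hold in this theory too, see \cite[Chapter 3 and \S\S25--28]{km}. We also need two facts about the maps on $\HMto$.
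\begin{itemize}
\item[(C3)] The composition $F_{W_2,\ft_2}\circ F_{W_1,\ft_1}$ is, up to sign, the sum of the maps $F_{W_1\cup W_2,\ft}$ over all $\ft$ restricting to $\ft_1$ and $\ft_2$ \cite[\S26.1]{km}.
\item[(C4)] If $W=([0,1]\times M)\#n\CPb$ with $n\ge0$, and $c_1(\ft)$ takes the value $\pm1$ on each exceptional sphere, then $F_{W,\ft}=\pm\mathrm{id}$ \cite[\S39.3]{km}.
\end{itemize}

Taubes' isomorphism \cite{e1}, followed by the duality between the Floer cohomology of $Y$ and the Floer homology of $-Y$, gives
\begin{equation}\label{eq:taubes}
ECH(Y)\cong\bigoplus_\fs\HMto(-Y,\fs),
\end{equation}
over $\Z$ and over $\Z/2$. It respects the module structures by \cite{e5} and the absolute gradings by \cite{dan}.

\subsection{The degree of a relatively graded isomorphism}

These are the two known comparisons.

\begin{theorem}[Kutluhan--Lee--Taubes]\label{thm:klt}
For every $(M,\fs)$ there are isomorphisms
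\[\kappa:HF^+(M,\fs)\to\HMto(M,\fs),\qquad\widehat\kappa:\HFh(M,\fs)\to\HMt(M,\fs)\]
which preserve the relative $\Z/d(\fs)$-gradings and commute with the $U$-sequences. The map $\kappa$ is $\A(M)$-linear.
\end{theorem}

This is \cite[Main Theorem]{klt1} and \cite[Theorem 1.4]{klt5}. Those statements use the balanced perturbation, which does not change the ``to'' version \cite[\S31.1]{km}.

\begin{theorem}[Ramos]\label{thm:ramos}
For every $\rho\in\PP(M)$, we have $HF^+_\rho(M;\Z/2)\cong\HMto_\rho(M;\Z/2)$.
\end{theorem}

This is \cite[Theorem 1.1]{ramos} combined with \eqref{eq:taubes}. Let $b(\rho)$ denote the common dimension. If $d=d(\fs)>0$, choose $\rho_0\in\PP(M,\fs)$ and set
\[\sigma(M,\fs)=\sum_{k\in\Z/d}b(\rho_0+k)\,\zeta^k,\qquad\zeta=e^{2\pi i/d}.\]
A different choice of $\rho_0$ multiplies $\sigma(M,\fs)$ by a power of $\zeta$.

\begin{lemma}\label{lem:deg}
If $\fs$ is torsion, or if $\fs$ is not torsion and $\sigma(M,\fs)\ne0$, then $\kappa$ and $\widehat\kappa$ preserve the absolute gradings.
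\end{lemma}

\begin{proof}
Since $\kappa$ preserves the relative grading, it is homogeneous of some degree $\delta\in\Z/d(\fs)$. Both chain complexes are free over $\Z$, so the universal coefficient theorem gives $HF^+_\rho(M;\Z/2)\cong\HMto_{\rho+\delta}(M;\Z/2)$. By Theorem~\ref{thm:ramos}, $b(\rho+\delta)=b(\rho)$ for all $\rho\in\PP(M,\fs)$.

If $\fs$ is torsion, the support of $b$ in $\PP(M,\fs)$ is nonempty and bounded below, so $\delta=0$. Otherwise $\zeta^\delta\sigma(M,\fs)=\sigma(M,\fs)\neq0$, and again $\delta=0$. In both cases $HF^+(M,\fs)\ne0$. As $U$ is locally nilpotent, the map $\HFh(M,\fs)\to HF^+(M,\fs)$ is nonzero, so $\widehat\kappa$ has the same degree as $\kappa$.
\end{proof}

This proof applies to any relatively graded isomorphism. The next example shows that no such argument can cover all spin-c structures.

\begin{example}\label{ex:kt}
Let $M$ be the zero surgery on the Kinoshita--Terasaka knot, which has genus two, and let $\fs$ satisfy $d(\fs)=2$. By \cite[Corollary 4.5]{OSk}, the group $HF^+(M,\fs)$ is the top knot Floer group. By \cite{OSm}, this has one copy of $\Z$ in each of the two gradings. The nilpotent map $U$ must vanish. The action of $H_1(M)$ vanishes as well, because the surgery exact sequence embeds $HF^+(M,\fs)$ equivariantly in the Floer homology of a rational homology sphere. So exchanging the two copies of $\Z$ is a module automorphism of degree one, and there are relatively graded module isomorphisms $HF^+(M,\fs)\to\HMto(M,\fs)$ of both degrees.
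\end{example}

\section{Open books and large surgeries}\label{sec:ob}

In this section $\fs$ is a non-torsion spin-c structure on $M$ and $d=d(\fs)$. Let $W_1$ be the cobordism obtained by attaching two 1-handles to $[0,1]\times M$. Its outgoing end is $M_1=M\#2(S^1\times S^2)$. Let $\ft_1$ be the unique extension of $\fs$ to $W_1$, and let $\fs_1=\ft_1|_{M_1}$. Let $\epsilon_1,\epsilon_2\in H_1(M_1)$ be the classes of the two circle factors, and let $\Lambda$ be the exterior algebra that they generate.

\subsection{The choice of an open book}\label{sec:choice}

The following lemma is close to Harer's work \cite{harer} on representing homotopy classes by fibered knots.

\begin{lemma}\label{lem:knot}
There is a null-homotopic fibered knot $K_0\subset M_1$, with a fiber $S_0$ of genus $g_0$, such that $\widehat{HFK}(M_1,K_0,\fs_1,j)$ is $\Z$ for $j=-g_0$ and zero for $j<-g_0$.
\end{lemma}

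\begin{proof}
By the Lutz--Martinet theorem \cite[\S4.3]{geiges}, $\fs_1$ is the spin-c structure of a contact structure $\xi$ on $-M_1$. By \cite{OSc}, the assertion about $\widehat{HFK}$ holds for any connected binding of an open book supporting $\xi$, oriented as in that paper. Such open books exist by \cite{giroux}, so it remains to make the binding null-homotopic.

Take one with page $P$, and choose disjoint properly embedded arcs that cut $P$ into a disk. Stabilize positively along each of them. The new open book still supports $\xi$. Its page is obtained from $P$ by plumbing a Hopf band in a small ball around each arc, so each new band is homotopic, relative to its ends, to the corresponding arc. The new binding follows $\partial P$ and runs across a band whenever it reaches one. The boundary of the cut-open surface does the same with the arcs in place of the bands. Hence the new binding is connected, and it is homotopic to the boundary of a disk.
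\end{proof}

Fix such a knot $K_0$. For $r\ge1$, let $K$ be the connected sum of $K_0$ with $r$ figure-eight knots. It is fibered, and its fiber $S$ has genus $g=g_0+r$. For $N>0$, let $W_2$ be the cobordism obtained by attaching a 2-handle to $[0,1]\times M_1$ along $K$ with framing $-N$. Call its outgoing end $M'$. Capping off $S$ gives a class $\Sigma\in H_2(W_2)$ with $\Sigma\cdot\Sigma=-N$.

Since $K$ is null-homologous, $H_1(M')=H_1(M_1)\oplus\Z/N$. The inclusions of both ends in $W_2$ induce isomorphisms on $H^1$ and on $H_1/\Tors$, and they have the same image on $H_2$. In particular, $\Lambda$ and $\A(M)$ act on the Floer homology of $M'$. A spin-c structure on $W_2$ is determined by its restriction to $M_1$ and the value of $c_1$ on $\Sigma$.

The next lemma uses the standard way of unknotting by blow-ups, as in \cite{cl}. What matters is that its constant does not depend on $r$.

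\begin{lemma}\label{lem:embed}
There is a constant $c$, independent of $r$ and $N$, with the following property. Let $\ft_2$ be an extension of $\fs_1$ to $W_2$ with $|\langle c_1(\ft_2),\Sigma\rangle|\le N-c$. Then there is a cobordism $X$ from $M'$ to $M_1$ such that
\[W_2\cup X\cong([0,1]\times M_1)\#n\CPb,\]
and $\ft_2$ has an extension to $W_2\cup X$ whose first Chern class is $\pm1$ on each exceptional sphere.
\end{lemma}

\begin{proof}
At a crossing of a knot there are two small unknots encircling the two strands, one with linking number $0$ and one with linking number $\pm2$. Giving the appropriate one framing $-1$ and blowing it down changes the crossing. The sign of the crossing decides which of the two is needed.

As $K_0$ is null-homotopic, it can be unknotted by crossing changes. Fix $(-1)$-framed circles in disjoint balls that realize them, and let $k$ be the number of these circles with linking number $\pm2$. The figure-eight knot is amphichiral and has unknotting number one, so it can be unknotted by changing a crossing of either sign. Hence each figure-eight summand can be removed using one $(-1)$-framed circle with linking number $0$.

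Suppose that $N\ge4k+1$. Let $X$ consist of 2-handles attached along all of these circles and along $N-4k-1$ meridians of $K$ with framing $-1$. Blowing down these handles turns $K$ into an unknot with framing $-N+4k+(N-4k-1)=-1$, which can be blown down too. This identifies $W_2\cup X$ with a blow-up of $[0,1]\times M_1$. For suitable orientations of distinct exceptional classes $e_i$ and $f_j$,
\[\Sigma=\beta+2(e_1+\dots+e_k)+f_1+\dots+f_{N-4k},\qquad\beta\in H_2(M_1).\]
The class $\beta$ is represented by $S_0$ together with the singular disk traced out by unknotting $K_0$. It does not depend on $r$ or $N$, because the figure-eight summands and the meridians lie in a ball.

Let $p=\langle c_1(\fs_1),\beta\rangle$, which is even, and take $c=6k+1+|p|$. Write $m=\langle c_1(\ft_2),\Sigma\rangle$, so that $m\equiv N\pmod 2$. The hypothesis $|m|\le N-c$ gives $N\ge4k+1$ and $|m-p-2k|\le N-4k$. Therefore $m-p-2k$ is a sum of $N-4k$ signs. Extend $\fs_1$ over $W_2\cup X$ so that $c_1$ takes these values on the classes $f_j$ and the value $1$ on all the other exceptional classes. Then $c_1$ takes the value $m$ on $\Sigma$, so this extension restricts to $\ft_2$ on $W_2$.
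\end{proof}

We now fix the parameters. Choose $r\ge1$ so that $2g-2\ge c$ and $d$ divides $2g-2$. Let $C=CFK^\infty(M_1,K,\fs_1)$, so that $CF^+(M_1,\fs_1)=C\{i\ge0\}$. We use the large surgery theorem \cite[Theorem 4.1]{OSk} in the following form. For each integer $l$ and all sufficiently large $N$, there is an extension $\ft_2$ of $\fs_1$ with $|\langle c_1(\ft_2),\Sigma\rangle|=N+2l$ and an identification of $CF^+(M',\ft_2|_{M'})$ with $C\{i\ge0,\ j\ge l\}$, under which $F_{W_2,\ft_2}$ is induced by the projection
\begin{equation}\label{eq:proj}
C\{i\ge0\}\longrightarrow C\{i\ge0,\ j\ge l\}.
\end{equation}
We take $l=1-g$ and let $N$ be a large multiple of $d$. Put $\fs'=\ft_2|_{M'}$. Then $d(\fs')=d$, and
\begin{equation}\label{eq:par}
|\langle c_1(\ft_2),\Sigma\rangle|=N-2g+2\le N-c,\qquad\langle c_1(\ft_2),\Sigma\rangle\equiv\Sigma\cdot\Sigma\equiv0\pmod d.
\end{equation}
In both theories we abbreviate $F_1=F_{W_1,\ft_1}$ and $F_2=F_{W_2,\ft_2}$, and we define
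\begin{equation}\label{eq:gamma}
\Gamma(\lambda\otimes x)=\lambda\cdot F_2F_1(x),\qquad\lambda\in\Lambda.
\end{equation}

\subsection{The Heegaard Floer homology of $M'$}

\begin{proposition}\label{prop:hf}
The map $\Gamma:\Lambda\otimes HF^+(M,\fs)\to HF^+(M',\fs')$ is injective with cokernel $\Z$. The map $\Gamma:\Lambda\otimes\HFh(M,\fs)\to\HFh(M',\fs')$ is injective.
\end{proposition}

\begin{proof}
In both versions, $\lambda\otimes x\mapsto\lambda\cdot F_1(x)$ is an isomorphism onto the Floer homology of $(M_1,\fs_1)$. This is the formula for connected sums with $S^1\times S^2$ \cite[Proposition 6.4]{OS2}, together with the definition of the 1-handle map \cite[\S4.3]{OS4}. So we only need to study $F_2$.

The kernel of \eqref{eq:proj} is $D=C\{i\ge0,\ j\le-g\}$. By Lemma~\ref{lem:knot} and the K\"unneth formula \cite[Theorem 7.1]{OSk}, the complex $C\{i=0,\ j\le-g-n\}$ has homology $\Z$ for $n=0$ and is acyclic for $n>0$. These complexes are the graded pieces of the filtration of $D$ by $i$. Hence $H_*(D)=\Z$, generated by a cycle $z\in C\{i=0,\ j\le-g\}$.

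Under the K\"unneth formula, $z$ corresponds to the tensor product of the bottom generators of the summands of $K$. The bottom generator of the figure-eight knot has Maslov grading $-1$, so it is a boundary in $\widehat{CF}(S^3)$. Since $r\ge1$, we get $z=\partial y$ for some $y\in C\{i=0\}$.

Both $y$ and $z$ are killed by $U$. So $\Z z\subset D$ is a quasi-isomorphism of complexes of $\Z[U]$-modules, and $y$ is a $U$-equivariant null-homotopy of the inclusion $\Z z\to C\{i\ge0\}$. It follows that $D\to C\{i\ge0\}$ induces zero on homology, and also on the homology of the mapping cones of $U$. By the long exact sequences of \eqref{eq:proj}, $F_2$ is injective in both versions, and its cokernel on $HF^+$ is $H_*(D)=\Z$.
\end{proof}

\subsection{The monopole Floer homology of $M'$}

Here we do not use any surgery formula. The topology gives one-sided inverses, and Theorem~\ref{thm:klt} gives the sizes of the groups. All the groups involved are finitely generated, and a surjection between isomorphic finitely generated abelian groups is an isomorphism.

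Fix the isomorphisms $\kappa$ and $\widehat\kappa$ for $(M',\fs')$. We let $\Lambda$ act on $\HMt(M',\fs')$ by transporting its action on $\HFh(M',\fs')$ through $\widehat\kappa$. This action commutes with the $U$-sequence up to sign, and it gives a meaning to \eqref{eq:gamma} on $\HMt$.

\begin{proposition}\label{prop:hm}
The map $\Gamma:\Lambda\otimes\HMto(M,\fs)\to\HMto(M',\fs')$ is injective with cokernel $\Z$. The map $\Gamma:\Lambda\otimes\HMt(M,\fs)\to\HMt(M',\fs')$ is injective.
\end{proposition}

\begin{proof}
Write $B=\HMto(M,\fs)$, $B_1=\HMto(M_1,\fs_1)$ and $B'=\HMto(M',\fs')$.

We first claim that the map $\mu:\Lambda\otimes B\to B_1$ given by $\mu(\lambda\otimes x)=\lambda\cdot F_1(x)$ is an isomorphism. By Theorem~\ref{thm:klt} for $M$ and $M_1$, the $\Lambda$-module $B_1$ is abstractly isomorphic to $\Lambda\otimes B$. In particular, the group $\overline B_1=B_1/(\epsilon_1B_1+\epsilon_2B_1)$ is abstractly isomorphic to $B$.

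Let $V$ be the cobordism from $M_1$ to $M$ formed by two 2-handles that cancel the 1-handles. Give it the spin-c structure restricted from the product $W_1\cup V$, and let $q:B_1\to B$ be the induced map. Then $qF_1=\pm\mathrm{id}$ by (C3) and (C4). The classes $\epsilon_i$ vanish in $H_1(V)$, so $q\epsilon_i=0$ by (C1). Thus $q$ induces a surjection $\overline B_1\to B$, which must be an isomorphism. It follows that $F_1$ maps $B$ onto $\overline B_1$. Since the ideal $(\epsilon_1,\epsilon_2)\subset\Lambda$ is nilpotent, $\mu$ is surjective, and therefore it is an isomorphism.

Next we consider $F_2$. By \eqref{eq:par}, Lemma~\ref{lem:embed} applies to $\ft_2$. Let $F_X$ be the map induced by $X$ with the spin-c structure given by that lemma. Since $H^1(W_2)\to H^1(M')$ is surjective, a spin-c structure on $W_2\cup X$ is determined by its restrictions to $W_2$ and $X$. So (C3) and (C4) give $F_XF_2=\pm\mathrm{id}$ on $B_1$. Hence $F_2$ is injective, and $B'\cong B_1\oplus\operatorname{coker}F_2$. On the other hand, Theorem~\ref{thm:klt} and Proposition~\ref{prop:hf} give isomorphisms of abelian groups
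\[B'\cong HF^+(M',\fs')\cong HF^+(M_1,\fs_1)\oplus\Z\cong B_1\oplus\Z.\]
So $\operatorname{coker}F_2\cong\Z$. As $\Gamma$ agrees with $F_2\mu$ up to a sign on each of the four summands, this proves the first assertion.

Finally, consider $F_X\Gamma$ on both $\HMto$ and $\HMt$. It maps the direct sum of four copies of the $U$-sequence of $(M,\fs)$ to the $U$-sequence of $(M_1,\fs_1)$. After changing the signs of some arrows in those copies, which does not affect exactness, it is a morphism of exact sequences. We have shown that it is an isomorphism on $\HMto$. By the five lemma it is an isomorphism on $\HMt$, so $\Gamma$ is injective there.
\end{proof}

\section{The main isomorphism}\label{sec:main}

\subsection{The maps $\Theta$}

We keep the notation of Section~\ref{sec:ob}. In each theory and in both versions, define
\[\Theta(x)=\epsilon_1\epsilon_2\cdot F_2F_1(x).\]
We write $\Theta_{HF}$ and $\Theta_{HM}$ when we need to distinguish the two theories.

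\begin{lemma}\label{lem:theta}
Let $H$ be any of $HF^+$, $\HFh$, $\HMto$ and $\HMt$. Then $\Theta$ is an isomorphism from $H(M,\fs)$ onto $\epsilon_1\epsilon_2\,H(M',\fs')$.
\end{lemma}

\begin{proof}
Fix one of the two theories. By Propositions~\ref{prop:hf} and~\ref{prop:hm}, $\Gamma$ is an injective map of $\Lambda$-modules in both versions. In particular, $\Theta$ is injective.

Let $Q\cong\Z$ be the cokernel of $\Gamma$ on $HF^+$ or $\HMto$, and let $\widehat Q$ be its cokernel on $\HFh$ or $\HMt$. Each $\epsilon_i$ has square zero, so it vanishes on $Q$. The quotient of an exact sequence by an exact subsequence is exact, so we have an exact sequence $Q\to\widehat Q\to Q$ which commutes with each $\epsilon_i$ up to sign. Hence $\epsilon_2\widehat Q$ lies in the image of $Q$, and this image is killed by $\epsilon_1$. So $\epsilon_1\epsilon_2$ vanishes on both $Q$ and $\widehat Q$.

Now let $w\in H(M',\fs')$. We have just seen that $\epsilon_1\epsilon_2w=\Gamma(v)$ for some $v\in\Lambda\otimes H(M,\fs)$. Since $\Gamma$ is injective, $\epsilon_1v=\epsilon_2v=0$. This forces $v=\epsilon_1\epsilon_2\otimes x$ for some $x$, and then $\epsilon_1\epsilon_2w=\Theta(x)$.
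\end{proof}

\subsection{The map $\Psi$ preserves the grading}

\begin{proof}[Proof of Theorem~\ref{thm:hm}]
If $\fs$ is torsion, or if $\sigma(M,\fs)\ne0$, we can take $\Psi=\kappa$ and $\widehat\Psi=\widehat\kappa$ by Lemma~\ref{lem:deg}. So assume that $\fs$ is not torsion and that $\sigma(M,\fs)=0$, and construct $(M',\fs')$ as in Section~\ref{sec:ob}.

Let $W=W_1\cup W_2$. The group $H_2(W)$ is generated by $H_2(M)$ and $\Sigma$. So by \eqref{eq:par}, Lemma~\ref{lem:rel} applies to $W$, with a spin-c structure restricting to $\ft_1$ and $\ft_2$. Together with (C2), it shows that in each theory the injective map $F_2F_1$ takes a nonzero element of grading $\rho$ to an element of grading $\rho'$, where $\rho'\in\PP(M',\fs')$ is the unique class with $\rho\sim_W\rho'$.

The cobordism maps preserve relative gradings, and each $\epsilon_i$ has degree $-1$. So by Proposition~\ref{prop:hf}, the graded group $HF^+(M',\fs')$ is the direct sum of a shift of $\Lambda\otimes HF^+(M,\fs)$ and one copy of $\Z$. By the universal coefficient theorem, there are integers $a$ and $a'$ such that
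\[\sigma(M',\fs')=\zeta^a(1+\zeta^{-1})^2\,\sigma(M,\fs)+\zeta^{a'}=\zeta^{a'}\ne0.\]
By Lemma~\ref{lem:deg}, the isomorphisms $\kappa$ and $\widehat\kappa$ of $(M',\fs')$ preserve the absolute gradings. They commute with $\epsilon_1\epsilon_2$, so Lemma~\ref{lem:theta} allows us to define isomorphisms
\[\Psi=\Theta_{HM}^{-1}\circ\kappa\circ\Theta_{HF},\qquad\widehat\Psi=\Theta_{HM}^{-1}\circ\widehat\kappa\circ\Theta_{HF}.\]

Let $x\ne0$ have grading $\rho$. Then $\kappa\Theta_{HF}(x)$ has grading $\rho'-2$, where $\rho\sim_W\rho'$. Suppose that $\Psi(x)$ has a nonzero component of grading $\rho_1$. Since $\Theta_{HM}$ is injective and homogeneous, the image of this component also has grading $\rho'-2$, so $\rho_1\sim_W\rho'$. By Lemma~\ref{lem:rel}, $\rho_1=\rho$. Hence $\Psi$ preserves the absolute grading, and the same argument applies to $\widehat\Psi$.

By (C1) and Theorem~\ref{thm:klt}, $\Psi$ commutes with $U$, and the pair $(\widehat\Psi,\Psi)$ commutes with the $U$-sequences up to sign. Moreover, there is a single sign $\eta$ such that $\Psi(\gamma x)=\eta\,\gamma\Psi(x)$ for all $\gamma\in H_1(M)/\Tors$. If $\eta=-1$, we multiply $\Psi$ and $\widehat\Psi$ by $(-1)^k$ in grading $\rho_0+k$. This is well defined because $d$ is even, and it makes $\Psi$ linear over $\A(M)$.
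\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take the direct sum over all $\fs$ of the maps $\Psi$ given by Theorem~\ref{thm:hm} for $M=-Y$, and compose it with \eqref{eq:taubes}.
\end{proof}

\subsection{The other versions}\label{sec:other}

Shift the gradings on $\widehat{HM}$ and $\overline{HM}$ by the universal constants which make the sequence $\widehat{HM}\to\overline{HM}\to\HMto$ have the same degrees as $HF^-\to HF^\infty\to HF^+$. Then $\Psi$ extends to an absolutely graded isomorphism between these two long exact sequences of modules, after completing with respect to $U$.

Indeed, if $\fs$ is torsion, then $\Psi=\kappa$ is part of the isomorphism of long exact sequences in \cite[Main Theorem]{klt1}. The maps $HF^-\to HF^\infty$ and $HF^\infty\to HF^+$ are both nonzero, so the other two isomorphisms have the same degree as $\kappa$, which is zero. If $\fs$ is not torsion, then $\overline{HM}(M,\fs)$ and the completed $HF^\infty(M,\fs)$ both vanish, see \cite[Chapter 3]{km} and \cite[\S2]{mo}. In that case the connecting maps are isomorphisms, and we use them to transport $\Psi$ to the minus version.

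\begin{thebibliography}{99}

\bibitem{cl} T. Cochran and W. B. R. Lickorish, \emph{Unknotting information from 4-manifolds}, Trans. Amer. Math. Soc. \textbf{297} (1986), 125--142.

\bibitem{cgh} V. Colin, P. Ghiggini and K. Honda, \emph{The equivalence of Heegaard Floer homology and embedded contact homology I, II, III}, arXiv:1208.1074, arXiv:1208.1077, arXiv:1208.1526.

\bibitem{dan} D. Cristofaro-Gardiner, \emph{The absolute gradings on embedded contact homology and Seiberg--Witten Floer cohomology}, Algebr. Geom. Topol. \textbf{13} (2013), 2239--2260.

\bibitem{dlvw} A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, \emph{Ribbon homology cobordisms}, Adv. Math. \textbf{408} (2022), 108580.

\bibitem{geiges} H. Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{giroux} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol. II, 405--414.

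\bibitem{harer} J. Harer, \emph{Representing elements of $\pi_1(M^3)$ with fibred knots}, Math. Proc. Cambridge Philos. Soc. \textbf{92} (1982), 133--138.

\bibitem{hr} Y. Huang and V. G. B. Ramos, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields}, J. Symplectic Geom. \textbf{15} (2017), 51--90.

\bibitem{ir} M. Hutchings, \emph{The embedded contact homology index revisited}, CRM Proc. Lecture Notes \textbf{49}, Amer. Math. Soc., 2009, 263--297.

\bibitem{hut} M. Hutchings, \emph{Lecture notes on embedded contact homology}, Bolyai Soc. Math. Stud. \textbf{26} (2014), 389--484.

\bibitem{km} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{klt1} \c{C}. Kutluhan, Y.-J. Lee and C. H. Taubes, \emph{HF=HM, I: Heegaard Floer homology and Seiberg--Witten Floer homology}, Geom. Topol. \textbf{24} (2020), 2829--2854.

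\bibitem{klt5} \c{C}. Kutluhan, Y.-J. Lee and C. H. Taubes, \emph{HF=HM, V: Seiberg--Witten Floer homology and handle additions}, Geom. Topol. \textbf{24} (2020), 3471--3748.

\bibitem{mo} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004), 1027--1158.

\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem{OSk} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{OSm} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology, genus bounds, and mutation}, Topology Appl. \textbf{141} (2004), 59--85.

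\bibitem{OSc} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005), 39--61.

\bibitem{OS4} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem{ramos} V. G. B. Ramos, \emph{Absolute gradings on ECH and Heegaard Floer homology}, Quantum Topol. \textbf{9} (2018), 207--228, arXiv:1403.2875.

\bibitem{e1} C. H. Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology I}, Geom. Topol. \textbf{14} (2010), 2497--2581.

\bibitem{e5} C. H. Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology V}, Geom. Topol. \textbf{14} (2010), 2961--3000.

\end{thebibliography}

\end{document}
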